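# A short proof of hypocoercivity with special macroscopic modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrapatoso, Dolbeault, Hérau, Mischler, Mouhot and Schmeiser studied linear kinetic equations with a confining potential and local conservation of mass, momentum and energy. They classified the special macroscopic modes and proved that every solution converges to one of them at a constructive exponential rate. We give a short, self-contained proof of their theorem under the same hypotheses. The kernel of the collision operator is joined to the space of special modes by a decreasing chain of subspaces, and one lemma carries the solution from each subspace to the next.

## 1. Introduction

### 1.1. The theorem

Let $d\ge1$, $\mu(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$, $\rho(x)=e^{-\phi(x)}$ and $\mathcal M=\rho\mu$. Writing the unknown of [1] as $f=h\mathcal M$, we consider

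$$
\partial_t h=Th+\mathcal Ch,\qquad T=-v\cdot\nabla_x+\nabla\phi\cdot\nabla_v, \tag{1}
$$

in the real Hilbert space $X=L^2(\mathcal M)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|h\|=\|f\|_{L^2(\mathcal M^{-1})}$. The collision operator $\mathcal C$ acts only on $v$. The operator $T$ is defined by closure from $C_c^\infty(\mathbb R^{2d})$ and is skew-symmetric. For functions of $x$, put $\langle u\rangle=\int u\rho\,dx$.

The hypotheses are those of [1].

- **(H0)** $\mathcal C$ is self-adjoint in $L^2(\mu)$, with kernel $\operatorname{span}\{1,v_1,\dots,v_d,|v|^2\}$. Let $\Pi$ be the orthogonal projection onto this kernel.
- **(H1)** $-\langle\mathcal Cg,g\rangle\ge c_{\mathcal C}\|g-\Pi g\|^2$ on the domain of $\mathcal C$, with $c_{\mathcal C}>0$.
- **(H2)** Polynomials in $v$ of degree at most 4 belong to the domain of $\mathcal C$.
- **(H3)** $\langle1\rangle=1$ and $\langle x\rangle=0$.
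- **(H4)** $\phi\in C^2$, and for every $\varepsilon>0$ there is $C_\varepsilon$ with $|\nabla^2\phi|\le\varepsilon|\nabla\phi|^2+C_\varepsilon$.
- **(H5)** $c_P\|u-\langle u\rangle\|^2\le\|\nabla u\|^2$ for $u\in L^2(\rho)$, with $c_P>0$.
- **(H6)** $\langle|x|^4+\phi^2+|\nabla\phi|^4\rangle<\infty$.
- **(H7)** $\langle\nabla^2\phi\rangle=I$.
- **(H8)** The closure of $T+\mathcal C$ generates a strongly continuous semigroup on $X$.

*Solutions* of (1) are the orbits of this semigroup. A *special macroscopic mode* is a function $F\in C(\mathbb R_+;X)$ with $\mathcal CF=0$ and $\partial_tF=TF$ in distributions.

Let $\mathcal H=\frac12|v|^2+\phi$. The harmonic directions and the rotations compatible with $\phi$ are

$$
V_\phi=\{a\in\mathbb R^d:\ a\cdot\nabla\phi\equiv a\cdot x\},\qquad
\mathcal R_\phi=\{A=-A^{\mathsf T}:\ Ax\cdot\nabla\phi\equiv0\}.
$$

Let $S$ be the span of

$$
1,\qquad \mathcal H,\qquad Ax\cdot v\ \ (A\in\mathcal R_\phi),\qquad a\cdot x,\ \ a\cdot v\ \ (a\in V_\phi),
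$$

together with $x\cdot v$ and $J=\frac12(|x|^2-|v|^2)$ if $V_\phi=\mathbb R^d$. The operator $T$ annihilates $1$, $\mathcal H$ and $Ax\cdot v$. On the other generators,

$$
T(a\cdot x)=-a\cdot v,\quad T(a\cdot v)=a\cdot x,\qquad TJ=-2\,x\cdot v,\quad T(x\cdot v)=2J.
$$

Thus $TS\subset S$, and $e^{tT}$ is a group of isometries of $S$. Its orbits are exactly the modes listed in [1]: combinations of the Maxwellian, the energy mode, rotation modes, directional modes of frequency 1 and pulsating modes of frequency 2. Let $P_S$ be the orthogonal projection onto $S$.

> **Theorem** ([1, Theorem 1.1]). *Assume (H0)–(H8).*
>
> 1. *The special macroscopic modes are exactly the functions $e^{tT}z$ with $z\in S$.*
> 2. *There is an explicit $\kappa>0$ such that every solution $h$ of (1) satisfies*
> $$\|h(t)-F(t)\|\le e^{1-\kappa t}\,\|h(0)-F(0)\|\qquad(t\ge0),$$
> *where $F(t)=e^{tT}P_Sh(0)$. This is the only special macroscopic mode for which $h(t)-F(t)\to0$.*

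As in [1], "explicit" means computable by a finite algorithm. Every constant implied by $\lesssim$ below is computed from:

- $d$, $c_{\mathcal C}$, $c_P$ and finitely many $C_\varepsilon$;
- the norms $\|\mathcal Cv^\alpha\|$ for $|\alpha|\le3$;
- the Gram matrices in $L^2(\rho)$ and $H^1(\rho)$ of the functions $1,\ x_i,\ x_ix_j,\ \phi,\ \partial_j\phi,\ x_i\partial_j\phi$.

### 1.2. Previous results

The periodic modes of the harmonic potential go back to Boltzmann. Duan [3] and Duan and Li [4] proved decay non-constructively, for well-prepared data and for harmonic or sufficiently asymmetric potentials.

The theorem above is due to [1]. To my knowledge, the micro–macro proof given there is the only one in this generality. It imports Poincaré–Lions and Korn inequalities of non-positive order from [2]. It derives a third-order differential equation for the finite-dimensional part of the solution and analyses it in three cases. It then builds a Lyapunov functional from seven correctors and six small parameters. The classification uses a separate Lyapunov argument. A second proof in [1], by commutators, is given under stronger hypotheses and reuses the same finite-dimensional analysis.

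Later work treats other problems: the nonlinear Landau equation with a harmonic potential [5], and spatially degenerate collisions with radial potentials [6], the latter following the strategy of [1]. The comparison principle of [7] transfers decay between comparable collision operators, once decay is known for one of them.

### 1.3. What is new

The contribution is the proof. We construct a chain

$$\ker\mathcal C=Z_1\supset Z_2\supset\dots\supset Z_9=S$$

and show that a solution close to $Z_k$ in time average is close to $Z_{k+1}$ in time average. This has four consequences.

- One lemma handles all the steps, whether infinite- or finite-dimensional. The third-order equation and the estimates on time derivatives of remainders disappear.
- No small parameters have to be balanced. We obtain a weak algebraic rate, which iteration makes exponential.
- The same multipliers prove the classification and the decay.
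- No result from [1] or [2] is assumed. The weighted estimates we need all come from one scalar Poisson equation.

Apart from elementary Hilbert space, Sobolev space and semigroup facts, we use only interior regularity for the Laplacian: if $u,\Delta u\in L^2_{\rm loc}$, then $u\in H^2_{\rm loc}$.

Several ingredients are borrowed. Treating energy, then momentum, then density is the micro–macro method [12, 3, 1]. Correctors built from elliptic problems appear in [8, 9, 1]. The estimates in Lemma 1 are of the kind found in [11, 8, 2], and Lemmas 1(b) and 2(a) are dual forms of inequalities in [2]. The recursion defining $Z_5,\dots,Z_9$ is Kalman's observability test; see [10] for its role in hypocoercivity.

## 2. Weighted divergence equations

Repeated indices are summed. Let $\mathcal P_n$ be the space of polynomials in $x$ of degree at most $n$. For $n=0,1,2$, let $H^n$ be the weighted Sobolev space with norm $\|u\|_n^2=\sum_{j\le n}\|\nabla^ju\|^2$. By cutoff and mollification, $C_c^\infty$ is dense in $H^n$. By (H6), $\mathcal P_2\subset H^2$ and $\phi\in H^1$. For $g\in H^0=L^2(\rho)$, set

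$$\|g\|_{-1}=\sup\{\langle g,u\rangle:\ \|u\|_1\le1\}.$$

The formal adjoint of $\partial_j$ is $\partial_j^*=-\partial_j+\partial_j\phi$. Since $\partial_j^*u=-\rho^{-1}\partial_j(\rho u)$, the operators $\partial_j^*$ commute with each other.

**Lemma 1.**

(a) *Multiplication by $\partial_j\phi$, and hence $\partial_j^*$, is bounded from $H^1$ to $H^0$ and from $H^2$ to $H^1$.*

(b) *There are linear maps $R_j:H^0\to H^1$ such that*

$$\partial_j^*R_jg=g-\langle g\rangle,\qquad \|R_jg\|_{s+1}\lesssim\|g\|_s\quad(s=-1,0,1).$$

*Proof.* (a) Let $w=(1+|\nabla\phi|^2)^{1/2}$, so that $|\nabla w|\le|\nabla^2\phi|$. For $u\in C_c^1$, integration by parts gives

$$\|u\nabla\phi\|^2=\langle u\,\Delta\phi,u\rangle+2\langle u\nabla\phi,\nabla u\rangle .$$

By (H4) and Young's inequality, $\|wu\|\lesssim\|u\|_1$. For $u\in C_c^\infty$, apply this bound to $wu$ and to $\nabla u$:

$$\|w^2u\|\lesssim\|wu\|_1\lesssim\|u\|_2+\big\||\nabla^2\phi|\,u\big\|.$$

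The last term is at most $\varepsilon\|w^2u\|+C_\varepsilon\|u\|$. Choosing $\varepsilon$ small and using density, we obtain

$$\|wu\|\lesssim\|u\|_1\quad(u\in H^1),\qquad \|w^2u\|\lesssim\|u\|_2\quad(u\in H^2). \tag{2}$$

This proves (a), since $|\nabla^2\phi|\lesssim w^2$. By density we also have $\langle\partial_j^*u,u'\rangle=\langle u,\partial_ju'\rangle$ for $u,u'\in H^1$.

(b) Let $\Lambda_0=\partial_j^*\partial_j=-\Delta+\nabla\phi\cdot\nabla$, and let $\Lambda_1=\Lambda_0+\nabla^2\phi$ act on vector fields. Then $\nabla\Lambda_0=\Lambda_1\nabla$. For $u\in C_c^\infty$ this gives Bochner's identity, and with (H4),

$$\|\nabla^2u\|^2=\|\Lambda_0u\|^2-\langle\nabla^2\phi\,\nabla u,\nabla u\rangle\le\|\Lambda_0u\|^2+\varepsilon\|w\nabla u\|^2+C_\varepsilon\|\nabla u\|^2 .$$

For a vector field $u$ we also have $\|\Lambda_0u\|\le\|\Lambda_1u\|+\varepsilon\|w^2u\|+C_\varepsilon\|u\|$. By (2), both $\varepsilon$-terms can be absorbed. So, for $i=0,1$ and by density for all $u\in H^2$,

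$$\|u\|_2\lesssim\|\Lambda_iu\|+\|u\|_1 . \tag{3}$$

In fact (3) holds whenever $u\in H^1$ and the distribution $\Lambda_iu$ belongs to $H^0$. Indeed, then $\Delta u\in L^2_{\rm loc}$, so $u\in H^2_{\rm loc}$. Let $\chi_n=\chi(\cdot/n)$, where $\chi\in C_c^\infty$ equals 1 near the origin. Uniformly in $n\ge1$,

$$|\Lambda_i(\chi_nu)|\lesssim|\Lambda_iu|+|\nabla u|+w|u|.$$

Apply (3) to $\chi_nu$, use (2), and conclude by Fatou's lemma.

Now let $g\in H^0$. By (H5) and the Riesz representation theorem, $\Lambda_0u=g-\langle g\rangle$ has a unique weak solution $u\in H^1$ with $\langle u\rangle=0$, and $\|u\|_1\lesssim\|g\|_{-1}$. Then (3) gives $\|u\|_2\lesssim\|g\|$. If $g\in H^1$, apply (3) to the equation $\Lambda_1\nabla u=\nabla g$ to get $\|\nabla u\|_2\lesssim\|g\|_1$. Set $R_jg=\partial_ju$. ∎

**Lemma 2.**

(a) *For each vector field $m\in H^0$ orthogonal to $\mathcal P_1^d$, there is a symmetric matrix field $\eta$ with $\partial_j^*\eta_{jl}=m_l$ and $\langle\eta_{jj}\rangle=0$.*

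(b) *For each $r\in H^0$ orthogonal to $\mathcal P_2$, there is a vector field $\zeta$ orthogonal to $\mathcal P_1^d$ with $\partial_j^*\zeta_j=r$.*

*These fields depend linearly on the data. For $s=-1,0$ they satisfy $\|\eta\|_{s+1}\lesssim\|m\|_s$ and $\|\zeta\|_{s+1}\lesssim\|r\|_s$.*

*Proof.* Put $U_{ij}=\frac12(R_iR_j+R_jR_i)$. By Lemma 1,

$$\|\partial_l^*U_{ij}g\|_{s+1}\lesssim\|U_{ij}g\|_{s+2}\lesssim\|g\|_s\qquad(s=-1,0).$$

If $g\perp\mathcal P_1$, then $\langle R_jg\rangle=\langle R_ig,\partial_ix_j\rangle=\langle g,x_j\rangle=0$. Applying Lemma 1(b) twice therefore gives $\partial_i^*\partial_j^*U_{ij}g=g$.

(a) Set

$$\eta_{jl}=\partial_i^*\big(U_{ij}m_l+U_{il}m_j-U_{jl}m_i\big).$$

This is the transpose of the usual identity behind Korn's inequality. It is symmetric in $j,l$. When we apply $\partial_j^*$, the first term gives $m_l$, and the other two cancel on exchanging $i$ and $j$. Moreover, $\langle\eta_{jj}\rangle=\langle\eta_{jl},\partial_jx_l\rangle=\langle m_l,x_l\rangle=0$.

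(b) Set $\zeta_j=\partial_i^*U_{ij}r$. Then $\partial_j^*\zeta_j=r$ and $\langle\zeta_j\rangle=0$. Finally,

$$2\langle\zeta_j,x_l\rangle=2\langle U_{jl}r\rangle=\langle U_{ab}r,\partial_a\partial_b(x_jx_l)\rangle=\langle r,x_jx_l\rangle=0.\qquad∎$$

## 3. What we use about solutions

Let $Y\subset X$ be the space of polynomials in $v$ of degree at most 3 with coefficients in $H^1$. For $\psi\in Y$ and $h\in X$, put

$$\|\psi\|_1^2=\|\psi\|^2+\|\nabla_x\psi\|^2,\qquad \|h\|_0=\|h\|,\qquad \|h\|_{-1}=\sup_{\psi\in Y,\ \|\psi\|_1\le1}\langle h,\psi\rangle .$$

For functions of $x$ alone, these agree with the earlier definitions. By Lemma 1(a), (H2) and approximation, $Y$ lies in the domains of $T$ and $\mathcal C$, and

$$\|(\mathcal C-T)\psi\|\lesssim\|\psi\|_1. \tag{4}$$

If $P$ is the orthogonal projection onto a finite-dimensional subspace of $Y$ with orthonormal basis $(e_i)$, then

$$\|Ph\|_1\le\Big(\sum_i\|e_i\|_1^2\Big)\|h\|_{-1}. \tag{5}$$

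We use only two properties of solutions, the $H$-theorem and the weak formulation:

$$\|h(t)\|^2+2c_{\mathcal C}\int_s^t\|h-\Pi h\|^2\le\|h(s)\|^2\qquad(0\le s\le t), \tag{E}$$

$$\frac{d}{dt}\langle h,\psi\rangle=\langle h,(\mathcal C-T)\psi\rangle\qquad(\psi\in Y). \tag{W}$$

To check them, let $L$ be the generator. The relations $\langle Lh,h\rangle\le-c_{\mathcal C}\|h-\Pi h\|^2$ and $\langle Lh,\psi\rangle=\langle h,(\mathcal C-T)\psi\rangle$ hold on the common domain of $T$ and $\mathcal C$, and pass to the closure $L$. This gives (E) and the integrated form of (W) for data in the domain of $L$, and then for all data by density.

Special macroscopic modes also satisfy (W). Their distributional equation extends by closure to all test functions in the domain of $T$, and $\langle F,\mathcal C\psi\rangle=0$.

## 4. The chain of subspaces

Below, $r$, $\theta$ and the components of $m$ range over $L^2(\rho)$ unless restricted, and $c\in\mathbb R$. Define

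$$
\begin{aligned}
Z_1&=\{r+m\cdot v+\tfrac12\theta|v|^2\}=\ker\mathcal C,\\
Z_2&=\{r+m\cdot v+c\mathcal H\},\\
Z_3&=\{r+m\cdot v+c\mathcal H:\ m\in\mathcal P_1^d\},\\
Z_4&=\{r+m\cdot v+c\mathcal H:\ m\in\mathcal P_1^d,\ r\in\mathcal P_2\},\\
Z_{k+1}&=\{z\in Z_k:\ Tz\in Z_k\}\qquad(k\ge4).
\end{aligned}
$$

These are decreasing closed subspaces of $X$. Let $P_k$ be the orthogonal projection onto $Z_k$, and let $D_k(h)=\|h-P_kh\|$.

The space $Z_4$ is finite-dimensional, and on it

$$T(r+c\mathcal H)=-\nabla r\cdot v,\qquad T(m\cdot v)=m\cdot\nabla\phi-v_jv_l\,\partial_jm_l . \tag{6}$$

By Lemma 1(a), both $Z_4$ and $TZ_4$ lie in $Y$.

**Proposition 3.** $Z_9=S$.

*Proof.* Since $S\subset Z_4$ and $TS\subset S$, we have $S\subset Z_9$.

For the converse, note that $T$ reverses parity in $v$. Hence every $Z_k$ is invariant under $v\mapsto-v$, and we may treat even and odd elements separately. We make two observations.

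(i) *If $a\cdot\nabla\phi$ is affine, then $a\in V_\phi$.* Its mean is zero, and its gradient equals $\langle\nabla^2\phi\rangle a=a$. By (H3), it equals $a\cdot x$.

(ii) *If $m\cdot v\in Z_5$, then $m=b+Ax+\beta x$ with $A$ skew-symmetric, and $\beta=0$ unless $\phi\in\mathcal P_2$.* Write $T(m\cdot v)=q-2\beta\mathcal H$ with $q\in\mathcal P_2$. Comparing with (6) gives the form of $m$, and also

$$m\cdot\nabla\phi+2\beta\phi=q.$$

If $\beta\ne0$, rescale $m$ so that $\beta=1$. Since $I+A$ is invertible, $m=(I+A)(x-x_0)$ for some $x_0$. Along the flow $\gamma_s(x)=x_0+e^se^{sA}(x-x_0)$ we have $\frac d{ds}\big[e^{2s}\phi(\gamma_s)\big]=e^{2s}q(\gamma_s)$. As $\gamma_s(x)\to x_0$ when $s\to-\infty$,

$$\phi(x)=\int_{-\infty}^0e^{2s}q(\gamma_s(x))\,ds\in\mathcal P_2 .$$

*Suppose $\phi\in\mathcal P_2$.* By (i), $\nabla\phi=x$. By (ii), the odd elements of $Z_5$ lie in $S$. If $r+c\mathcal H\in Z_6$, then $\nabla r\cdot v\in Z_5$, so the symmetric matrix $\nabla^2r$ is a multiple of $I$. Thus $r+c\mathcal H\in\operatorname{span}\{1,x_i,|x|^2,\mathcal H\}\subset S$.

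*Suppose $\phi\notin\mathcal P_2$.* The same argument now gives $\nabla^2r=0$, so every even element of $Z_6$ has the form

$$z=a_0+a\cdot x+c\mathcal H.$$

If such a $z$ lies in $Z_8$, then $T^2z=-a\cdot\nabla\phi$ lies in $Z_6$. Being independent of $v$, it is affine. By (i), $a\in V_\phi$, and so $z\in S$.

Finally, let $z\in Z_9$ be odd. By (ii), $z=(b+Ax)\cdot v$. Then $Tz=(b+Ax)\cdot\nabla\phi$ lies in $Z_8$ and is independent of $v$, so it equals $a_0+a\cdot x$ with $a\in V_\phi$. The divergence-free field $n=b-a+Ax$ therefore satisfies

$$\partial_j^*n_j=n\cdot\nabla\phi=a_0.$$

Pairing with $1$ gives $a_0=0$. Pairing with $x$ gives $0=\langle n\rangle=b-a$. Hence $b\in V_\phi$ and $A\in\mathcal R_\phi$, so $z\in S$. ∎

## 5. One multiplier for each step

**Proposition 4.** *For $1\le k\le8$ there is a linear map $\Psi_k:X\to Y$ such that*

- **(M1)** *$\Psi_kh\perp Z_k$ for all $h\in X$;*
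- **(M2)** *$\|\Psi_kh\|_{s+1}\lesssim\|h\|_s$ for $s=-1,0$;*
- **(M3)** *$\langle z,T\Psi_kz\rangle\ge D_{k+1}(z)^2$ for all $z\in Z_k$.*

*Proof.* We first record three identities. Let $\xi\in H^1$ be a vector field, $\eta\in H^1$ a symmetric matrix field, and $r,m,\theta\in H^0$. Then

$$\big\langle r+m\cdot v+\tfrac12\theta|v|^2,\ T\big[\xi\cdot v\,(|v|^2-d-2)\big]\big\rangle=(d+2)\langle\theta,\partial_j^*\xi_j\rangle, \tag{7}$$

$$\big\langle r+m\cdot v+c\mathcal H,\ T\big[\eta_{jl}(v_jv_l-\delta_{jl})\big]\big\rangle=2\langle m_l,\partial_j^*\eta_{jl}\rangle, \tag{8}$$

$$\big\langle r+m\cdot v+c\mathcal H,\ T[\xi\cdot v]\big\rangle=\langle r,\partial_j^*\xi_j\rangle. \tag{9}$$

The term $c\mathcal H$ contributes nothing, because $\mathcal H\in Y$ and $T\mathcal H=0$. By density we may take $r,m,\theta\in C_c^\infty$ and move $T$ to the left, where

$$-T\big(r+m\cdot v+\tfrac12\theta|v|^2\big)=-m\cdot\nabla\phi+v\cdot(\nabla r-\theta\nabla\phi)+v_av_b\,\partial_am_b+\tfrac12|v|^2\,v\cdot\nabla\theta .$$

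The identities now follow from parity and the following Gaussian integrals. The polynomial $v_j(|v|^2-d-2)$ is orthogonal in $L^2(\mu)$ to all polynomials of degree at most 2, and

$$\int|v|^2v_a\,v_j(|v|^2-d-2)\,\mu\,dv=2(d+2)\delta_{aj},\qquad \int v_av_b\,(v_jv_l-\delta_{jl})\,\mu\,dv=\delta_{aj}\delta_{bl}+\delta_{al}\delta_{bj}.$$

**The steps $k=1,2,3$.** Given $h\in X$, write $\Pi h=r+m\cdot v+\frac12\theta|v|^2$. Let $\pi_n$ be the orthogonal projection of $L^2(\rho)$ onto $\mathcal P_n$, and put

$$\tilde\theta=\theta-\langle\theta\rangle,\qquad \tilde m=(1-\pi_1)m,\qquad \tilde r=(1-\pi_2)\big(r-\langle\theta\rangle\phi\big).$$

Let $\xi_j=R_j\tilde\theta$, and let $\eta$ and $\zeta$ be the fields that Lemma 2 associates with $\tilde m$ and $\tilde r$. Define

$$\Psi_1h=\tfrac d4\,\xi\cdot v\,(|v|^2-d-2),\qquad \Psi_2h=\tfrac12\,\eta_{jl}(v_jv_l-\delta_{jl}),\qquad \Psi_3h=\zeta\cdot v .$$

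*(M1).* The function $\Psi_1h$ is orthogonal to all polynomials in $v$ of degree at most 2. The function $\Psi_2h$ is orthogonal to those of degree at most 1, and $\langle\Psi_2h,\mathcal H\rangle=\frac12\langle\eta_{jj}\rangle=0$. The function $\Psi_3h$ is odd in $v$, and $\zeta\perp\mathcal P_1^d$.

*(M2).* The coefficients $r,m,\theta$ are velocity moments of $h$ against polynomials of degree at most 2. Their $\|\cdot\|_s$ norms are therefore $\lesssim\|h\|_s$ for $s=-1,0$. By (5) and $|\langle\theta\rangle|\le\|\theta\|_{-1}$, the same holds for $\tilde r,\tilde m,\tilde\theta$. Now apply Lemmas 1(b) and 2.

*(M3).* Take $h=z\in Z_k$. For $k=2,3$, the function $\theta$ is a constant $c$, and $z=(r-c\phi)+m\cdot v+c\mathcal H$. Set

$$y_1=\tfrac12\tilde\theta|v|^2,\qquad y_2=\tilde m\cdot v,\qquad y_3=\tilde r .$$

In each case $z-y_k\in Z_{k+1}$. By (7), (8) and (9) respectively, $\langle z,T\Psi_kz\rangle$ equals

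$$\tfrac{d(d+2)}4\|\tilde\theta\|^2,\qquad \|\tilde m\|^2,\qquad \|\tilde r\|^2 .$$

In each case this is $\|y_k\|^2$, which is at least $D_{k+1}(z)^2$.

**The steps $k\ge4$.** The map $N_k=(1-P_k)T:Z_k\to Y$ has a finite-dimensional domain, and its kernel is $Z_{k+1}$. If $N_k=0$, take $\Psi_k=0$. Otherwise let $\sigma_k$ be the smallest nonzero singular value of $N_k$ for the norm of $X$, and set

$$\Psi_k=-\sigma_k^{-2}N_kP_k .$$

Then (M1) is clear and (M2) follows from (5). For $z\in Z_k$,

$$\langle z,T\Psi_kz\rangle=-\langle Tz,\Psi_kz\rangle=\sigma_k^{-2}\|N_kz\|^2\ge D_{k+1}(z)^2.\qquad∎$$

The numbers $\sigma_k$ are determined by the Gram matrices listed in §1.1. They play the role of the rigidity constants of [1].

## 6. Proof of the theorem

Put $Q_k(h)=\langle h,(\mathcal C-T)\Psi_kh\rangle$. By (4) and (M2), this is a bounded quadratic form on $X$. Since $Z_k\subset\ker\mathcal C$, property (M3) says that

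$$Q_k(z)\le-D_{k+1}(z)^2\qquad(z\in Z_k). \tag{10}$$

### Classification

The orbits $e^{tT}z$ with $z\in S$ are special macroscopic modes, since $TS\subset S\subset\ker\mathcal C$.

Conversely, let $F$ be a special macroscopic mode. Suppose that $F(t)\in Z_k$ for all $t$, which is true for $k=1$. Fix $s$. By (M1), the function $t\mapsto\langle F(t),\Psi_kF(s)\rangle$ vanishes identically. Differentiating at $t=s$ with (W) gives $Q_k(F(s))=0$. By (10), $F(s)\in Z_{k+1}$.

By induction, $F$ takes its values in $Z_9=S$. Hence $F(t)=e^{tT}F(0)$, which proves part 1.

### Decay

**Lemma 5.** *There is an explicit constant $K$ with the following property. If $h\in C(\mathbb R_+;X)$ satisfies (W) and $\|h(t)\|\le1$ for all $t$, then for $1\le k\le8$ and $\tau>0$,*

$$\int_0^\tau D_{k+1}(h)^2\,dt\le K\Big(1+\int_0^\tau D_k(h)\,dt\Big).$$

*Proof.* By (W) and (4), $\|h(t)-h(s)\|_{-1}\lesssim|t-s|$. Let $G(t)=\langle h(t),\Psi_kh(t)\rangle$, so that $|G|\lesssim1$. By (M1),

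$$G(t)-G(s)=\big\langle h(t)-h(s),\,\Psi_kh(s)\big\rangle+\big\langle h(t)-P_kh(t),\,\Psi_k\big(h(t)-h(s)\big)\big\rangle .$$

By (M2), the first term is $O(|t-s|)$ and the second is $O\big(D_k(h(t))\,|t-s|\big)$. Thus $G$ is Lipschitz, and (W) gives, almost everywhere,

$$G'=Q_k(h)+O(D_k(h)).$$

Since $Q_k$ is bounded, $Q_k(h)=Q_k(P_kh)+O(D_k(h))$. By (10) and Pythagoras' theorem,

$$Q_k(P_kh)\le-D_{k+1}(P_kh)^2=-D_{k+1}(h)^2+D_k(h)^2 .$$

As $D_k(h)\le1$, we obtain $G'+D_{k+1}(h)^2\lesssim D_k(h)$. Integrate over $[0,\tau]$. ∎

Let $h$ be a solution of (1). Taking $\psi\in S$ in (W) shows that $\frac d{dt}P_Sh=TP_Sh$. Hence

$$F(t):=P_Sh(t)=e^{tT}P_Sh(0)$$

is a special macroscopic mode, and its norm is constant. The difference $g=h-F$ satisfies (W). It also satisfies (E), because $\|g\|^2=\|h\|^2-\|F\|^2$ and $g-\Pi g=h-\Pi h$. Since $g\perp S=Z_9$, we have $D_9(g)=\|g\|$.

If $g(0)=0$, then $g\equiv0$ by (E). Otherwise normalise $\|g(0)\|=1$. Enlarge $K$ so that $K\ge\max(1,c_{\mathcal C}^{-1/2})$. For $\tau\ge1$, put

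$$\delta_k=\frac1\tau\int_0^\tau D_k(g(t))\,dt.$$

By the Cauchy–Schwarz inequality, (E) and Lemma 5,

$$\delta_1^2\le\frac1{2c_{\mathcal C}\tau},\qquad \delta_{k+1}^2\le K\Big(\frac1\tau+\delta_k\Big).$$

By induction, $\delta_k\le2K\tau^{-2^{-k}}$ for $1\le k\le9$. Since $\|g\|$ is nonincreasing,

$$\|g(\tau)\|\le\delta_9\le2K\tau^{-1/512}.$$

Choose $\tau=(2eK)^{512}$. Then $\|g(\tau)\|\le e^{-1}\|g(0)\|$, and the same bound applies to every time translate of $g$. Iterating, and using monotonicity once more,

$$\|g(t)\|\le e^{1-\kappa t}\|g(0)\|,\qquad \kappa=(2eK)^{-512}.$$

Finally, by part 1 the difference of two special macroscopic modes has constant norm. So at most one of them satisfies $h(t)-F(t)\to0$. This proves part 2. ∎

### Remarks

1. As in [1], the rate is explicit but crude. No attempt is made to optimise it.
2. Hypothesis (H2) was used only for polynomials of degree at most 3.
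3. The normalisation (H7) was used only in Proposition 3. Without it, the chain still stabilises at a $T$-invariant space $Z_N$ with $N\le4+\dim Z_4$. Sections 5 and 6 then prove both parts of the theorem with $S$ replaced by $Z_N$ and $512$ replaced by $2^N$.

## References

[1] K. Carrapatoso, J. Dolbeault, F. Hérau, S. Mischler, C. Mouhot, C. Schmeiser, *Special macroscopic modes and hypocoercivity*, J. Eur. Math. Soc. 28 (2026), 1597–1659; arXiv:2105.04855.

[2] K. Carrapatoso, J. Dolbeault, F. Hérau, S. Mischler, C. Mouhot, *Weighted Korn and Poincaré–Korn inequalities in the Euclidean space and associated operators*, Arch. Ration. Mech. Anal. 243 (2022), 1565–1596.

[3] R. Duan, *Hypocoercivity of linear degenerately dissipative kinetic equations*, Nonlinearity 24 (2011), 2165–2189.

[4] R. Duan, W.-X. Li, *Hypocoercivity for the linear Boltzmann equation with confining forces*, J. Stat. Phys. 148 (2012), 306–324.

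[5] C. Cao, L.-B. He, J. Ji, *On Landau equation with harmonic potential: nonlinear stability of time-periodic Maxwell–Boltzmann distributions*, arXiv:2407.07659.

[6] L.-B. He, J. Ji, W.-W. Li, *Equilibria and linear stability for the Boltzmann equation with radial anharmonic confining potentials*, arXiv:2607.20025.

[7] M. Roschkowski, H. Gernandt, *A toolbox for quantitative rate comparisons of the long- and short-time decay of degenerately dissipative systems*, arXiv:2612.15865.

[8] J. Dolbeault, C. Mouhot, C. Schmeiser, *Hypocoercivity for linear kinetic equations conserving mass*, Trans. Amer. Math. Soc. 367 (2015), 3807–3828.

[9] A. Bernou, K. Carrapatoso, S. Mischler, I. Tristani, *Hypocoercivity for kinetic linear equations in bounded domains with general Maxwell boundary condition*, arXiv:2102.07709.

[10] F. Achleitner, A. Arnold, V. Mehrmann, E. A. Nigsch, *Hypocoercivity in Hilbert spaces*, arXiv:2307.08280.

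[11] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. 202 (2009).

[12] Y. Guo, *The Vlasov–Poisson–Boltzmann system near Maxwellians*, Comm. Pure Appl. Math. 55 (2002), 1104–1135.
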